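# A supermartingale proof of almost sure exponential decay for the stochastic damped Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Kuan, Tawri, Čanić and Trivisa showed that bounded martingale entropy solutions of the damped isentropic Euler equations, constructed by vanishing viscosity, converge to equilibrium almost surely and exponentially fast when the noise is small. We give a short proof using one Lyapunov functional and the maximal inequality for nonnegative local martingales. The proof allows larger noise and gives an explicit rate and a tail bound for the random constant. We also prove the porous medium asymptotics and construct the solutions without a splitting scheme.

## 1. Introduction

Let $\gamma>1$, $\alpha>0$, $\theta=(\gamma-1)/2$, $\kappa=\theta^2/\gamma$ and $p(\rho)=\kappa\rho^\gamma$. For $U=(\rho,m)$ and $0<x<1$, consider

$$
\rho_t+m_x=0,\qquad dm+\Big(\frac{m^2}{\rho}+p(\rho)\Big)_x dt=-\alpha m\,dt+\sigma(x,U)\,dW,\qquad m|_{x=0,1}=0. \tag{1}
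$$

Here $W$ is a real Brownian motion. We write $u=m/\rho$, $\int$ for $\int_0^1dx$, and $\|\cdot\|$ for the $L^2(0,1)$ norm. The initial data are deterministic and satisfy

$$
0\le\rho_0\le M_1,\qquad |m_0|\le M_2\rho_0,\qquad \rho_*:=\int\rho_0>0 .
$$

For the decay theorem we assume only the following about the noise:

$$
\sigma(x,\rho,m)^2\le A_0m^2. \tag{2}
$$

This follows from the hypotheses $\sigma(x,\rho,0)=0$ and $|\nabla_{\rho,m}\sigma|\le\sqrt{A_0}$ of [1].

### Previous results

For $\sigma=0$, Pan and Zhao [2] proved exponential convergence to $(\rho_*,0)$, using the entropy method of Huang and Pan [3]. Berthelin and Vovelle [4] constructed martingale entropy solutions of the undamped equations on the torus. Kuan, Tawri and Trivisa [5] constructed statistically stationary solutions with damping.

The only pathwise decay result for (1) that I know is the main theorem of Dai, Kuan, Tawri, Čanić and Trivisa [1, Theorem 1.2]. It concerns the bounded solution constructed by vanishing viscosity in [1, Theorem 1.1]. If $A_0<\tilde C\min(\alpha,1)$, for a small constant $\tilde C$, then almost surely

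$$
\|\rho(t)-\rho_*\|^2+\|m(t)\|^2\le C_0(\omega)e^{-rt}\qquad\text{for every }t\ge0,
$$

with a deterministic $r>0$. The porous medium asymptotics [1, Theorem 1.3] are deduced from this.

The proof in [1] first obtains decay in expectation for exponentially rescaled variables. It then proves decay of the second moment of the energy, estimates a stochastic integrand, applies a theorem of Yuskovych on the growth of Itô integrals, and ends with a pathwise Gronwall argument.

### The solutions considered

A *viscous solution* is an adapted weak solution of

$$
\rho_t+m_x=\varepsilon\rho_{xx},\qquad dm+\Big(\frac{m^2}{\rho}+p\Big)_xdt=(\varepsilon m_{xx}-\alpha m)\,dt+\sigma\,dW, \tag{3}
$$

with $\rho_x=m=0$ at $x=0,1$. For each $T$ we require its paths to lie in $C([0,T];L^2)\cap L^2(0,T;H^1\times H^1_0)$ and to take values in a possibly random compact subset of $\{\rho>0\}$. In this class Itô's formula for integrals of $C^2$ functions of $U$ holds, by localization and mollification in $x$; see [8, Appendix A].

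A *vanishing viscosity limit* is a process $U$, weakly continuous in $L^2$, such that almost surely $U_n(t)\rightharpoonup U(t)$ in $L^2$ for every $t$. Here $U_n$ has the law of a viscous solution with viscosity $\varepsilon_n\to0$ and with a coefficient $\sigma_n$ satisfying (2). The data $U_n(0)$ are deterministic, have uniformly bounded density and velocity, and converge to $U_0$ in $L^2$.

The solution in [1, Theorem 1.2] is by its definition such a limit.

### The main theorem

Put $h=p/(\gamma-1)$ and $e(U)=m^2/(2\rho)+h(\rho)$. Set $e(0,0)=0$, and $e=+\infty$ elsewhere on $\{\rho\le0\}$. The relative energy is

$$
E(U)=\int e(U)-h\Big(\int\rho\Big).
$$

Since $e$ is nonnegative, convex and lower semicontinuous, $E$ is weakly lower semicontinuous on $L^2$.

**Theorem 1.** *Let $A_0<2\alpha$, and let $U$ be a vanishing viscosity limit. Define*

$$
\beta=\alpha-\frac{A_0}2,\qquad a=\kappa\rho_*^{\gamma-1},\qquad c=\pi\sqrt a,\qquad \frac1r=\frac2\beta+\frac1{2c}+\frac{\alpha}{2c^2}.
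$$

*Then $Z=\sup_{t\ge0}e^{rt}E(U(t))$ satisfies*

$$
\mathbb P(Z>s)\le \frac Qs\quad(s>0),\qquad Q=3E(U_0)+\frac{\alpha^2}{\rho_*}\|\rho_0-\rho_*\|^2. \tag{4}
$$

*In particular $Z<\infty$ almost surely. If $\Lambda=\|\rho\|_{L^\infty((0,\infty)\times(0,1))}$ is almost surely finite, then almost surely*

$$
a\|\rho(t)-\rho_*\|^2+\|m(t)\|^2\le2\Lambda Z\,e^{-rt}\qquad\text{for every }t\ge0. \tag{5}
$$

This gives [1, Theorem 1.2] with $\tilde C=2$. Section 2 contains the entire proof, which uses no lemma from [1].

**What is new.** One maximal inequality replaces the moment estimates, Yuskovych's theorem and the Gronwall arguments. The resulting tail bound is uniform in the viscosity, so it passes to the limit by Fatou's lemma. An exact identity, (8) below, removes the density bound from the Lyapunov estimate. This yields the threshold $A_0<2\alpha$ and the explicit rate, with no support condition on $\sigma$.

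**Credit.** Testing the momentum equation with the primitive of $\rho-\rho_*$ comes from [2, 3], and the viscous correction term in our functional appears in [1]. Peng and Shi [6] used a related functional without density bounds for the Navier–Stokes equations. The supermartingale method is classical in stochastic stability theory [7].

**Complements.** The remaining sections are not needed for Theorem 1.

- Section 3 proves the porous medium asymptotics. Although [1, Theorem 1.3] is worded for "a" martingale solution, its proof there treats the constructed one. We treat all bounded vanishing viscosity limits, and also bounded solutions that satisfy the global energy inequality. We make no claim for solutions known to satisfy only interior entropy inequalities.
- The rate in [1] is written $r(\alpha,\gamma,A_0,M_1)$. Section 4 shows that any valid rate must also depend on $\rho_*$, as ours does.
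- Section 5 gives a short proof of the existence theorem, under the support condition that the proof in [1] uses.

## 2. Proof of Theorem 1

In Steps 1–3, $U$ is a viscous solution. Its mass $\rho_*$ is conserved, and $a,c,r$ are defined using this mass. Write $p_*=p(\rho_*)$ and

$$
y(t,x)=\int_0^x(\rho_*-\rho)\,d\xi,\qquad K=\int\frac{m^2}\rho,\qquad D=\int(\rho-\rho_*)(p(\rho)-p_*).
$$

Then $y$ vanishes at both endpoints. Also $E=\frac12K+\int P(\rho)$, where

$$
P(\rho)=h(\rho)-h(\rho_*)-h'(\rho_*)(\rho-\rho_*)=\rho\int_{\rho_*}^\rho\frac{p(s)-p_*}{s^2}\,ds\ \ge0 .
$$

### Step 1. Three elementary inequalities

Replacing $p(s)$ by $p(\rho)$ in the last integral gives $\rho_*P(\rho)\le(\rho-\rho_*)(p(\rho)-p_*)$, for either sign of $\rho-\rho_*$. Hence

$$
\rho_*E\le B:=\rho_*K+D. \tag{6}
$$

By convexity, the slope of the chord of $p$ between $\rho_*$ and $\rho$ is at least $p_*/\rho_*=a$. Together with Poincaré's inequality, this gives

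$$
c^2\|y\|^2\le a\|\rho-\rho_*\|^2\le D. \tag{7}
$$

Finally, $\int(\rho_*-\rho)y^2=\int y_xy^2=0$. Therefore, using Cauchy–Schwarz for the second statement,

$$
\int\rho y^2=\rho_*\|y\|^2,\qquad \Big|\int ym\Big|\le\|y\|\sqrt{\rho_*K}. \tag{8}
$$

### Step 2. Two differential identities

The energy flux $m(u^2/2+h'(\rho))$ vanishes at the endpoints, so Itô's formula gives

$$
dE=\Big[-\alpha K+\int\frac{\sigma^2}{2\rho}-\varepsilon\int\big(h''(\rho)\rho_x^2+\rho u_x^2\big)\Big]dt+\Big(\int u\sigma\Big)dW. \tag{9}
$$

By (2), the drift is at most $-\beta K$.

The first equation of (3) says that $y_t=m+\varepsilon y_{xx}$. The product rule and integration by parts give

$$
\begin{aligned}
d\int ym&=\int\Big[m^2+y_x\Big(\frac{m^2}\rho+p\Big)-\alpha ym+2\varepsilon my_{xx}\Big]\,dt+\Big(\int y\sigma\Big)dW,\\
\frac d{dt}\,\frac\alpha2\|y\|^2&=\alpha\int ym-\alpha\varepsilon\|y_x\|^2,\\
\frac d{dt}\,\varepsilon\|y_x\|^2&=-2\varepsilon\int my_{xx}-2\varepsilon^2\|y_{xx}\|^2 .
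\end{aligned}
$$

Since $y_x=\rho_*-\rho$, the first two terms in the bracket integrate to $\rho_*K-D$. Thus

$$
G=\int ym+\frac\alpha2\|y\|^2+\varepsilon\|y_x\|^2
$$

satisfies

$$
dG=\big[\rho_*K-D-\alpha\varepsilon\|y_x\|^2-2\varepsilon^2\|y_{xx}\|^2\big]dt+\Big(\int y\sigma\Big)dW. \tag{10}
$$

### Step 3. The supermartingale

Let $L=\frac{2\rho_*}{\beta}E+G$. By (9) and (10),

$$
dL\le-\big(B+\alpha\varepsilon\|y_x\|^2\big)dt+dN,
$$

where $N$ is a continuous local martingale starting at $0$.

By (8), Young's inequality, $K\le2E$ and $\beta\le\alpha$,

$$
\Big|\int ym\Big|\le\frac\alpha2\|y\|^2+\frac{\rho_*}{\beta}E .
$$

Consequently

$$
\frac{\rho_*}\beta E\le L\le\frac{3\rho_*}\beta E+\alpha\|y\|^2+\varepsilon\|y_x\|^2. \tag{11}
$$

By (7) and (8) we also have $|\int ym|\le\sqrt{D\rho_*K}/c\le B/(2c)$. With (6) and (7), this gives

$$
L\le\Big(\frac2\beta+\frac1{2c}+\frac\alpha{2c^2}\Big)B+\varepsilon\|y_x\|^2\le\frac1r\big(B+\alpha\varepsilon\|y_x\|^2\big),
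$$

because $r\le\alpha$. Hence $dL\le-rL\,dt+dN$. Almost surely, for all $t$,

$$
0\le\frac{\rho_*}\beta e^{rt}E(U(t))\le e^{rt}L(t)\le X_t:=L(0)+\int_0^te^{r\tau}dN_\tau. \tag{12}
$$

So $X$ is a nonnegative continuous local martingale. When stopped on first reaching a level $\ell>L(0)$, it is a bounded martingale. Therefore $\mathbb P(\sup_tX_t>\ell)\le L(0)/\ell$, a bound that is trivial for $0<\ell\le L(0)$. We conclude that

$$
\mathbb P\Big(\sup_{t\ge0}e^{rt}E(U(t))>s\Big)\le\frac{\beta L(0)}{\rho_*s}. \tag{13}
$$

### Step 4. The limit

Apply (13) to $U_n$, with mass $\rho_{*n}\to\rho_*$ and rate $r_n\to r$. Put $Z_n=\sup_te^{r_nt}E(U_n(t))$. By lower semicontinuity in time, the suprema defining $Z_n$ and $Z$ may be taken over rational $t$, so they are measurable functions of the paths.

Bounded convergence gives $E(U_n(0))\to E(U_0)$. Hence (11) and Poincaré's inequality give $\limsup_n\beta L_n(0)/\rho_{*n}\le Q$.

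Weak lower semicontinuity of $E$ gives $Z\le\liminf_nZ_n$ almost surely. By Fatou's lemma,

$$
\mathbb P(Z>s)\le\liminf_n\mathbb P(Z_n>s)\le Q/s .
$$

This is (4).

By weak continuity, $0\le\rho(t)\le\Lambda$ for every $t$. Thus $\|m\|^2\le\Lambda K$. Since $h''(z)=\gamma\kappa z^{\gamma-1}/z$, Taylor's formula gives

$$
\frac{P(\rho)}{(\rho-\rho_*)^2}=\int_0^1s\,h''\big(s\rho_*+(1-s)\rho\big)\,ds\ge\frac{\gamma a}\Lambda\int_0^1s^\gamma ds\ge\frac a{2\Lambda}.
$$

So $a\|\rho-\rho_*\|^2+\|m\|^2\le2\Lambda E$, which proves (5). ∎

**Remark (solutions not obtained by viscosity).** Theorem 1 also holds for any bounded, weakly continuous martingale solution of (1) that has $K\in L^1_{\rm loc}$ and satisfies the global energy inequality. This means that

$$
dE\le-\beta K\,dt+\Big(\int u\sigma\Big)dW
$$

holds when integrated against nonnegative $C^1$ weights over $[0,t]$, for almost every $t$.

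Indeed, (10) remains valid with $\varepsilon=0$. To see this, apply the product rule to $y_km_k+\alpha y_k^2/2$, where $y_k,m_k$ are the sine coefficients and $y_k'=m_k$. Sum with Fejér weights and use dominated convergence; the Fejér means of $y_x$ are bounded and converge almost everywhere. The weight $e^{rt}$ then gives (12) for almost every $t$, and lower semicontinuity extends the bound on $E$ to every $t$.

## 3. The porous medium asymptotics

Let $k>0$, and let $\tilde\rho$ solve

$$
\tilde\rho_t=k\,p(\tilde\rho)_{xx},\qquad p(\tilde\rho)_x|_{x=0,1}=0,
$$

with bounded nonnegative data $\tilde\rho_0$ of mass $\rho_*$. Put $\tilde m=-p(\tilde\rho)_x/\alpha$. Darcy's law corresponds to $k=1/\alpha$, and [1] takes $k=1$.

**Corollary 2.** *Let $U$ be an almost surely bounded solution as in Theorem 1 or the Remark. There is an almost surely finite $C(\omega)$ such that*

$$
\|\rho(t)-\tilde\rho(t)\|^2+\|m(t)-\tilde m(t)\|^2\le C(\omega)\,e^{-\min(r,kc^2)t}\qquad(t\ge1).
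$$

*If $p(\tilde\rho_0)\in H^1$, in particular if $\tilde\rho$ is classical up to $t=0$, this holds for all $t\ge0$.*

*Proof.* Suppose first that $\tilde\rho$ is smooth and positive. Define $y$ and $D$ from $\tilde\rho$, and set

$$
J=\|p(\tilde\rho)_x\|^2,\qquad \Psi=\int\Big(\int_{\rho_*}^{\tilde\rho}(p(s)-p_*)\,ds\Big).
$$

Then $0\le\Psi\le D$, and integration by parts gives

$$
\Psi'=-kJ,\qquad J'=-2k\int p'(\tilde\rho)\,\big(p(\tilde\rho)_{xx}\big)^2\le0 .
$$

By (7), $D=\int y\,p(\tilde\rho)_x\le\sqrt{DJ}/c$, so $c^2D\le J$. Hence $\Psi(t)\le\Psi(0)e^{-kc^2t}$. Since $J$ is nonincreasing,

$$
ac^2\|\tilde\rho(t)-\rho_*\|^2\le J(t)\le k^{-1}\Psi(t-1)\le k^{-1}\Psi(0)e^{-kc^2(t-1)}\qquad(t\ge1).
$$

For $t\le1$ use $J(t)\le J(0)$.

A general solution is a limit in $C([0,T];L^1)$ of smooth positive ones [9, Chapter 11]. If $p(\tilde\rho_0)\in H^1$, their data can be chosen with $J(0)$ bounded. The estimates pass to the limit by lower semicontinuity. Now apply (5) and the triangle inequality. ∎

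## 4. The rate must depend on the mass

**Proposition 3.** *Fix $\alpha$, $\gamma$ and $A_0<2\alpha$, and take $\sigma=\sigma_n=0$. Let $\rho_*$ be sufficiently small, and let $\lambda$ be the smaller root of $\lambda^2-\alpha\lambda+\gamma c^2=0$. Take $\rho_0=\rho_*(1+\delta\cos\pi x)$ and $m_0=0$, with $\delta>0$ sufficiently small. Then every vanishing viscosity limit that solves (1) satisfies*

$$
\inf_{t\ge0}e^{2\lambda t}\big(\|\rho(t)-\rho_*\|^2+\|m(t)\|^2\big)>0 .
$$

As $\rho_*\to0$ we have $2\lambda\sim2\gamma c^2/\alpha\sim\gamma r\to0$. So no rate can depend on $\alpha,\gamma,A_0,M_1$ alone, and ours is asymptotically optimal up to the factor $\gamma$.

*Proof.* Constants may depend on $\rho_*$, but not on $\delta$.

We first improve (7) at small energy. Define $s\in(0,1)$ by $s^{\gamma-1}=4/5$. Split $\rho-\rho_*=f_1+f_2$ into its restrictions to $\{\rho\ge s\rho_*\}$ and $\{\rho<s\rho_*\}$. On the first set the chord slope in Step 1 is at least $\frac45\gamma a$. On the second set, both $P$ and the integrand of $D$ are bounded below by a positive constant. Hence $\|f_2\|_{L^1}\le C\min(D,E)$, and

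$$
\|y\|\le\frac{\|f_1\|}{\pi}+\|f_2\|_{L^1}\le\Big(\frac1c\sqrt{\frac5{4\gamma}}+C\sqrt E\Big)\sqrt D .
$$

Without noise, $E(U_n(t))\le E(U_n(0))\to E(U_0)=O(\delta^2)$. So for small $\delta$ and large $n$, Section 2 applies with $c^2$ replaced by $\frac34\gamma c^2$ and with $N=0$. It gives $E(U(t))\le C\delta^2e^{-r't}$, where $r'\sim\frac32\gamma c^2/\alpha$ as $\rho_*\to0$. In particular $r'>\lambda$ for small $\rho_*$.

Now let $v(t)=\int(\rho-\rho_*)\cos\pi x$, so that $v'=-\pi\int m\sin\pi x$. Since $p=p_*+\gamma a(\rho-\rho_*)+(\gamma-1)P$, the momentum equation gives

$$
v''+\alpha v'+\gamma c^2v=-\pi^2\int\Big(\frac{m^2}\rho+(\gamma-1)P\Big)\cos\pi x=O(E).
$$

Thus $b=v'+(\alpha-\lambda)v$ satisfies $b'+\lambda b=O(\delta^2e^{-r't})$. It follows that

$$
e^{\lambda t}b(t)\ge\tfrac12(\alpha-\lambda)\rho_*\delta-C\delta^2>0
$$

for small $\delta$. Since $|b|\le C(\|\rho-\rho_*\|+\|m\|)$, the claim follows. ∎

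## 5. Existence without splitting

Write $F(U)=(m,\,m^2/\rho+p)$, with $F(0)=0$, and let

$$
\Sigma=\{(\rho,m):\rho\ge0,\ |m|\le\rho(R-\rho^\theta)\}.
$$

This compact convex set is the usual invariant region [10]. Following [4], we assume that the noise vanishes outside $\Sigma$ for some $R$.

The support hypothesis in [1] is written as a rectangle in $(\rho,m)$, but the proof of [1, Proposition 3.1] uses the inclusion $\operatorname{supp}\sigma\subset\Sigma$. The rectangle does not imply this inclusion, because $m/\rho$ is unbounded on it. A rectangle in $(\rho,u)$ does. I do not claim existence without the inclusion. Theorem 1 is unaffected by this distinction.

Let $w$ be the probability measure on $(-1,1)$ with density proportional to $(1-z^2)^{(3-\gamma)/(2\gamma-2)}$. For $g\in C^2(\mathbb R)$, the weak entropy pair is

$$
\eta=\rho\int_{-1}^1 g(u+z\rho^\theta)\,w(dz),\qquad q=\rho\int_{-1}^1(u+\theta z\rho^\theta)\,g(u+z\rho^\theta)\,w(dz).
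$$

By [11], $\nabla q=\nabla\eta\,F'$, and $\eta$ is convex when $g$ is. The choice $g(\xi)=\xi^2/2$ gives $\eta=e$.

On $\Sigma$ only the values of $g$ on $[-R,R]$ matter, and there $C_g\xi^2/2\pm g$ is convex for large $C_g$. From this and direct differentiation,

$$
|\nabla\eta|\le C_g,\qquad \pm\nabla^2\eta\le C_g\nabla^2e\qquad\text{on }\Sigma\setminus\{0\}. \tag{14}
$$

**Theorem 4.** *Let $\sigma:[0,1]\times\mathbb R^2\to\mathbb R$ be measurable and Lipschitz in $U$, uniformly in $x$. Suppose that it satisfies (2), with any $A_0$, and vanishes for $U\notin\Sigma$. Enlarge $R$ so that $R\ge M_2+\max(M_1,1)^\theta$.*

*Then, on some stochastic basis, there is a predictable $\Sigma$-valued vanishing viscosity limit $U$ with the following properties. For convex $g$, nonnegative $\varphi\in C_c^1(0,1)$, nonnegative $\psi\in C^1[0,\infty)$ and almost every $t$, almost surely*

$$
\Big[\psi\int\eta(U)\varphi\Big]_0^t\le\int_0^t\!\!\int\Big(\psi'\eta\varphi+\psi q\varphi'+\psi\varphi\big(\tfrac12\sigma^2\eta_{mm}-\alpha m\eta_m\big)\Big)ds+\int_0^t\psi\Big(\int\sigma\eta_m\varphi\Big)dW. \tag{15}
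$$

*Moreover, the continuity equation holds for all test functions in $C^1[0,1]$, which is the weak form of $m|_{x=0,1}=0$.*

Thus $U$ is a martingale $L^\infty$ weak entropy solution in the sense of [1, Definition 1.1].

We use four standard results. Write $O_T=(0,T)\times(0,1)$.

**(A) Lipschitz equations** [14, Theorem 4.2.4]. On a circle, consider $dU+f(U)_xdt=(\varepsilon U_{xx}+b(U))dt+S(x,U)dW$, where $f,b,S$ are uniformly Lipschitz in $U$ and $S(x,0)=0$. For $L^2$ data there is a unique global solution, which lies in $L^2(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1))$ for every $T$.

**(B) Positivity** (Aronson's Gaussian lower bound [15]). If $|u|\le R$, a bounded nonnegative weak solution of $\rho_t+(u\rho)_x=\varepsilon\rho_{xx}$ on the line satisfies $\rho\ge C(\varepsilon,R,T)^{-1}\inf\rho(0)$ for $t\le T$.

**(C) Deterministic compensated compactness** [11, 12, 13]. Let $U_n:O_T\to\Sigma$. Suppose that for every monomial $g$, the sequence $\eta(U_n)_t+q(U_n)_x$ is relatively compact in $W^{-1,3/2}(O_T)$. Then a subsequence of $U_n$ converges almost everywhere.

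To match (C) with its usual form, note that these distributions are bounded in $W^{-1,\infty}$, hence relatively compact in $H^{-1}_{\rm loc}$ by interpolation. The div–curl lemma gives Tartar's commutation relation for polynomial $g$, and so for all $g$ by uniform approximation. The cited reduction theorem says that a probability measure on $\Sigma$ satisfying these relations is a point mass. The vacuum is a single point of $\Sigma$.

**(D) Stochastic integrals** [16, Lemma 2.1]. Suppose that Brownian motions $W_n$ converge to $W$ in $C[0,T]$ and predictable integrands $f_n$ converge to $f$ in $L^2(0,T)$, both in probability. Then $\int_0^\cdot f_n\,dW_n\to\int_0^\cdot f\,dW$ in $L^2(0,T)$, in probability.

### Proof of Theorem 4

**Step 1. Viscous solutions.** For $0<\varepsilon\le1$, take the $\Sigma$-valued data $(\max(\rho_0,\varepsilon),m_0)$. Extend $\rho$ evenly and $m$ oddly to $\mathbb R/2\mathbb Z$, and put $\sigma(-x,\rho,m)=-\sigma(x,\rho,-m)$. In this step, spatial integrals are over the circle.

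Let $\Pi$ be the nearest-point projection onto $\Sigma$. Since $F'$ is bounded on $\Sigma\setminus\{0\}$, the map $F\circ\Pi$ is globally Lipschitz. Use (A) to solve (3) with $F\circ\Pi$ in place of $F$. By uniqueness, $\rho$ stays even and $m$ stays odd, which gives the boundary conditions.

We claim that $U$ stays in $\Sigma$. The function $\Phi(U)=\frac12\operatorname{dist}(U,\Sigma)^2$ is convex, with $1$-Lipschitz gradient $U-\Pi U$. Apply Itô's formula to its mollification $\Phi_\delta$ at scale $\delta$.

The viscous term is nonpositive by convexity. The Itô correction is $O(\delta^2)$: indeed $\nabla^2\Phi_\delta$ is bounded and vanishes at distance more than $\delta$ from $\mathbb R^2\setminus\Sigma$, while $|\sigma|\le C\delta$ elsewhere. Letting $\delta\to0$ gives

$$
\mathbb E\int\Phi(U(t))\le-\mathbb E\int_0^t\!\!\int\Big[(U-\Pi U)\cdot F(\Pi U)_x+\alpha m\,\Phi_m(U)\Big]ds .
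$$

We have $m\Phi_m\ge0$, since $\Phi$ is convex and even in $m$.

The first term in the bracket vanishes almost everywhere, and only points with $U\notin\Sigma$ need checking. The boundary of $\Sigma$ consists of two corners and the two arcs $m=\pm\rho(R-\rho^\theta)$. The tangent vectors $(1,u\mp\theta\rho^\theta)$ of these arcs are eigenvectors of $F'$. So where $\Pi U$ lies on an open arc, $F(\Pi U)_x$ is tangent to the arc while $U-\Pi U$ is normal to it. On the set where $\Pi U$ equals a given corner, $F(\Pi U)_x=0$ almost everywhere.

Hence $U\in\Sigma$, and $U$ solves (3) itself. Since $|u|\le R$, (B) bounds $\rho$ away from zero on bounded time intervals. So $U$ is a viscous solution.

**Step 2. Uniform estimates.** Constants now may depend on $T$, but not on $\varepsilon$. Since $\sigma^2/\rho$ is bounded on $\Sigma$, (9) gives

$$
\varepsilon\,\mathbb E\iint_{O_T}\nabla^2e(U)[U_x,U_x]=\varepsilon\,\mathbb E\iint_{O_T}\big(h''(\rho)\rho_x^2+\rho u_x^2\big)\le C. \tag{16}
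$$

Testing the continuity equation with $\rho$ gives

$$
\frac12\frac d{dt}\|\rho\|^2+\varepsilon\|\rho_x\|^2=\int m\rho_x=-\frac12\int\rho^2u_x .
$$

By (16), it follows that $\varepsilon\,\mathbb E\iint_{O_T}\rho_x^2\le C\varepsilon^{-1/2}$. Since $m_x=u\rho_x+\rho u_x$, we obtain

$$
\mathbb E\|\varepsilon U_x\|_{L^2(O_T)}^2\le C\sqrt\varepsilon. \tag{17}
$$

**Step 3. Tightness.** We decompose the entropy production as in [4, 17]. For every $g\in C^2$, Itô's formula gives, in distributions,

$$
\eta_t+q_x=(\varepsilon\nabla\eta\cdot U_x)_x+\Big[-\varepsilon\nabla^2\eta[U_x,U_x]-\alpha m\eta_m+\tfrac12\sigma^2\eta_{mm}\Big]+\sigma\eta_m\dot W. \tag{18}
$$

Along any sequence $\varepsilon_n\to0$, each of the three terms on the right is tight in $W^{-1,3/2}(O_T)$:

- The first tends to zero in $L^2(\Omega;H^{-1}(O_T))$, by (14) and (17).
- The second is bounded in $L^1(\Omega\times O_T)$, by (14) and (16). The embedding $L^1(O_T)\subset W^{-1,3/2}(O_T)$ is compact.
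- The third has sine coefficients $\zeta_{jk}=\int_0^T\sin(j\pi t/T)\big(\int\sigma\eta_m\sin k\pi x\big)dW$. By Itô's isometry and Parseval's identity,
$$
\mathbb E\sum_{j,k\ge1}(j^2+k^2)^{-3/4}\zeta_{jk}^2\le\sum_{j\ge1}j^{-3/2}\;\mathbb E\int_0^T\|\sigma\eta_m\|^2dt\le C .
$$
Sets on which this weighted sum is bounded are relatively compact in $H^{-1}(O_T)$.

Fix $\delta>0$. There are countably many pairs of a monomial $g$ and an integer $T\ge1$. We can therefore choose compact sets $\mathcal K_{g,T}\subset W^{-1,3/2}(O_T)$ such that, for every $n$, with probability at least $1-\delta$,

$$
\eta(U_n)_t+q(U_n)_x\in\mathcal K_{g,T}\qquad\text{for all such }g,T.
$$

By (C), the $\Sigma$-valued functions with this property form a relatively compact subset of $L^1_{\rm loc}([0,\infty)\times[0,1])$. So $(U_n)$ is tight in that space.

The equation and the Burkholder–Davis–Gundy inequality also give $\mathbb E\|U_n(t)-U_n(s)\|_{H^{-2}}^4\le C|t-s|^2$ for $s,t\le T$. The $\Sigma$-valued functions of $x$ form a compact subset of $H^{-2}$, on which the $H^{-2}$ and weak $L^2$ topologies agree. By Kolmogorov's criterion and the Arzelà–Ascoli theorem, $(U_n)$ is also tight in $C_{\rm loc}([0,\infty);H^{-2})$.

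**Step 4. The limit.** By Skorokhod's theorem, along a subsequence, copies $(U_n,W_n)$ converge almost surely to a pair $(U,W)$. The convergence holds in both topologies for $U_n$, and locally uniformly for $W_n$. In particular $U$ is a $\Sigma$-valued vanishing viscosity limit.

Independence of the future increments of $W_n$ from the past of $(U_n,W_n)$ passes to the limit. So $W$ is a Brownian motion for the usual augmentation of the filtration generated by $(U,W)$. The process $U$ is adapted and weakly continuous, hence predictable.

The copies satisfy (18), by equality of laws. Test it with $\psi\varphi$ on $[0,t]$, and drop the nonpositive Hessian term. The remaining viscous term tends to zero by (17).

The functions $\eta$, $q$, $m\eta_m$, $\sigma\eta_m$ and $\sigma^2\eta_{mm}$ are continuous in $U$ on $\Sigma\setminus\{0\}$. They are $O(\rho)$ by (2) and (14), so they are bounded and continuous in $U$ on all of $\Sigma$. Dominated convergence and (D) now give (15).

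Finally, for $\varphi\in C^1[0,1]$,

$$
\Big[\int\rho_n\varphi\Big]_0^t=\int_0^t\!\!\int(m_n-\varepsilon_n\partial_x\rho_n)\varphi'\,ds .
$$

By (17), the limit is the asserted continuity equation. ∎
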